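\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Comp}{\mathbb C}
\newcommand{\Real}{\mathbb R}
\newcommand{\z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Pol}{{\rm Pol}(K_q)}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathcal R}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\af}{\mathfrak a}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Representations of Beurling-Fourier algebras]{Beurling-Fourier algebras of $q$-deformations: finite dimensional representations and the full spectrum}
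\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franz and Lee found the exponential weights for which the representations coming from the quantum Lorentz group extend to the Beurling-Fourier algebra of $SU_q(2)$. Lee and Voigt did the same for the Drinfeld double of any $q$-deformation $K_q$. We study this extension problem for arbitrary representations and arbitrary central weights. For every finite dimensional representation we find the exact order of growth, and hence a necessary and sufficient condition for extension. For a Hilbert space representation of any dimension we show that the threshold is given by the spectral radii of the extremal matrix coefficients. We also determine all algebraically irreducible representations of $A(K_q,w)$.
\end{abstract}
\maketitle

\section{Introduction}

The Gelfand spectrum of the Fourier algebra of a compact group $G$ is the group itself. Summing the Fourier coefficients against a weight $w$ gives a smaller Banach algebra, the Beurling-Fourier algebra $A(G,w)$ of \cite{LS,LST}, whose spectrum spreads into the complexification $G_\Comp$. For the circle with the weight $\beta^{|n|}$, for example, it is the annulus $\beta^{-1}\le|z|\le\beta$. The points of $G_\Comp$ are the characters of the dense subalgebra ${\rm Pol}(G)$. Finding the spectrum is therefore an extension problem: which representations of ${\rm Pol}(G)$ are continuous in the weighted norm?

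Franz and Lee \cite{FL} raised this problem for compact quantum groups. The quantum Lorentz group gives representations $\varphi_s:{\rm Pol}(SU_q(2))\to M_{2s+1}$, $s\in\frac12\z_+$. Let $w_\beta$ be the weight with value $\beta^{2t}$ at spin $t$. The main theorem of \cite{FL} says that $\varphi_s$ extends to $A(SU_q(2),w_\beta)$ exactly when $|q|^{-s}\le\beta$, so that all the $\varphi_s$ are reached as $\beta$ grows. Heon Lee and Voigt \cite{LV1} generalized this to the $q$-deformation $K_q$ of any simply connected compact semisimple Lie group, for the representations coming from the Drinfeld double and the weights $\beta^{|\mu|}$. In \cite{LV2} they showed that the double sees only part of the primitive spectrum of $\Pol$. They also proved that a primitive ideal is the kernel of a topologically irreducible Hilbert space representation precisely when it lies in a homogeneous Joseph stratum, and applied this to the same family of weights. Banach space representations in rank one are studied in \cite{SL2}.

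In this paper we consider all representations of $\Pol$ and all central weights. The answer is easiest to state for $SU_q(2)$. A representation $\theta$ is then given by four operators $a,b,c,d$, the images of the entries of the fundamental matrix. Its critical value of $\beta$ is the largest of their spectral radii,
$$\beta_\theta=\max\{\spr(a),\spr(b),\spr(c),\spr(d)\}.$$
If $\theta$ is finite dimensional we can decide the critical case too: $\theta$ extends to $A(SU_q(2),w_\beta)$ if and only if
$$\sup_{n\in\z}\beta^{-|n|}\|a^n\|<\infty.$$
For $\varphi_s$ the matrix $a$ is diagonal with entries $q^{-s},\dots,q^s$, and we recover the theorem of \cite{FL}. Finally, for $0<q<1$ the irreducible representations of $A(SU_q(2),w_\beta)$ form two annuli,
$$\{\beta^{-1}\le|z|\le\beta\}\ \sqcup\ \{q\beta^{-1}\le|z|\le\beta\}.$$
The first consists of the characters found in \cite{FL}. The second consists of infinite dimensional representations, and it has non-empty interior even for $\beta=1$.

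For general $K_q$, $0<q<1$, a central weight $w$ determines a compact convex set $\Omega_w$ which is invariant under the Weyl group $W$. The three statements then become the following.
\begin{enumerate}
\item For every finite dimensional representation $\varphi$ we determine the norms $\|(id\otimes\varphi)(u^\mu)\|$ up to constant factors. This decides the extension problem for every central weight (Theorems \ref{thm-order} and \ref{thm-main}). The condition is especially simple for the weights $\beta^{|\mu|}$: the composition factors of $\varphi$ must extend, and those on the boundary must carry no Jordan block.
\item For every Hilbert space representation $\theta$, the exponential growth rate of $\|(id\otimes\theta)(u^{n\mu})\|$ is the largest spectral radius of an extremal entry of $(id\otimes\theta)(u^\mu)$ (Theorem \ref{thm-radius}).
\item The irreducible representations of $A(K_q,w)$, and its primitive ideals, are parametrized by the pairs $(x,t)\in W\times T_\Comp$ for which the logarithmic modulus of $t$ lies in $\Omega_w+\Xi_x$. Here $\Xi_x$ is the zonotope spanned by the negative roots which $x$ makes positive (Theorem \ref{thm-spectrum}).
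\end{enumerate}

The first two results come from a concentration phenomenon. A vector of the Cartan component $V(n\mu)\subseteq V(\mu)^{\otimes n}$ lives essentially on words made of boundedly many runs of extremal vectors. For $SU_q(2)$ such vectors are the well-known kink states of the XXZ chain \cite{GW,KN}, and related asymptotics of Cartan components are studied in \cite{BGN}. We prove the uniform estimates we need from the $R$-matrix and Harnack's inequality. For the third result we adapt to Banach algebras the method of normal elements due to Soibelman and Joseph \cite{KS,Jo}.

Section \ref{sec-prelim} fixes notation and introduces $\Omega_w$, and section \ref{sec-words} contains the concentration estimates. The spectral radius formula is proved in section \ref{sec-radius}, and the irreducible representations are found in section \ref{sec-irr}. In section \ref{sec-fd} we treat finite dimensional representations and return to $SU_q(2)$, including negative $q$.

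\section{Preliminaries}\label{sec-prelim}

\subsection{The quantum group $K_q$}
We follow the conventions of \cite[Chapter 2]{NT}. Let $K$ be a simply connected compact semisimple Lie group and let $0<q<1$. We denote the weight lattice by $P$, the dominant weights by $P^+$, the simple roots by $\alpha_i$, the fundamental weights by $\varpi_i$ and their sum by $\rho$. The space $\af=P\otimes\Real$ has the $W$-invariant inner product in which the short roots of each simple factor have square length $2$. We write $\nu^+$ for the dominant element of $W\nu$, and $\nu\le\nu'$ if $\nu'-\nu$ is a sum of positive roots. The letters $C$ and $\delta$ denote positive constants which may change from line to line, and $\asymp$ means equality up to such constants.

The Hopf $*$-algebra $\U=U_q(\mathfrak g)=\U^-\U^0\U^+$ is generated by $F_i$, $K_i^{\pm1}$, $E_i$. The $K_i$ are group-like and
$$\widehat\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \widehat\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.$$
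All $\U$-modules $V=\bigoplus_\nu V_\nu$ are finite dimensional and unitary, with $K_i=q^{(\alpha_i,\nu)}$ on $V_\nu$. The weights of the simple module $V(\mu)$, $\mu\in P^+$, lie in $\conv(W\mu)$. Those in $W\mu$ are called \emph{extremal} and have multiplicity one. For $\nu\in P$ we fix a unit vector $\xi_\nu\in V(\nu^+)_\nu$. For any weights $\nu,\nu'$ of $V(\mu)$ we have
\begin{equation}\label{eq-gap}
(\mu,\mu)-(\nu,\nu')\in\z_+,\ \text{ with value $0$ only if $\nu=\nu'$ is extremal.}
\end{equation}
We identify $V(\mu_1+\dots+\mu_n)$ with its unique copy in $V(\mu_1)\otimes\dots\otimes V(\mu_n)$, the \emph{Cartan component}. It contains $\xi_{x\mu_1}\otimes\dots\otimes\xi_{x\mu_n}$ for every $x\in W$.

The $*$-algebra $\Pol$ is spanned by the functionals $u_{\xi,\eta}:X\mapsto\la X\eta,\xi\ra$ on $\U$, with $u_{\xi,\eta}u_{\xi',\eta'}=u_{\xi\otimes\xi',\eta\otimes\eta'}$. They are the coefficients of unitaries $u^V\in B(V)\otimes\Pol$, and we put $u^\mu=u^{V(\mu)}$. If $\xi\in V_\nu$ and $\eta\in V_{\nu'}$ we say that $u_{\xi,\eta}$ has \emph{type} $(\nu,\nu')$. Its adjoint then has type $(-\nu,-\nu')$.

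A \emph{representation} is a unital algebra homomorphism $\theta:\Pol\to B(H)$, $H\ne0$, which need not preserve the involution. For a linear map $\theta$ we abbreviate $(id\otimes\theta)(u^V)$ to $\theta(u^V)$. The convolution of two representations is the representation defined by $(\theta*\theta')(u^V)=\theta(u^V)_{12}\theta'(u^V)_{13}$.

An element $t$ of the complex torus $T_\Comp={\rm Hom}(P,\Comp^*)$ acts on $V_\nu$ by its value $t^\nu$, and $\chi_t(u^V)=t$ defines a character of $\Pol$. We define $\lambda(t)\in\af$ by
$$|t^\nu|=q^{-(\lambda(t),\nu)},\qquad\nu\in P.$$

\subsection{The $R$-matrix}
We use the following standard properties of the universal $R$-matrix \cite{NT,VY}. If $\Sigma$ is the flip, then $\Sigma\R$ is an intertwiner, and $(\widehat\Delta\otimes id)(\R)=\R_{13}\R_{23}$. For $\xi\in V_\nu$ and $\xi'\in V'_{\nu'}$,
\begin{equation}\label{eq-tri}
\R^{\pm1}(\xi\otimes\xi')\in q^{\pm(\nu,\nu')}\xi\otimes\xi'+\sum_{\gamma>0}V_{\nu-\gamma}\otimes V'_{\nu'+\gamma}.
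\end{equation}
On $V(\kappa)\subseteq V(\mu)\otimes V(\lambda)$ the operator $\R^*\R$ is the scalar $q^{k(\kappa)-k(\mu)-k(\lambda)}$, where $k(\kappa)=(\kappa,\kappa+2\rho)$. This scalar is smallest on the Cartan component, so (compare \cite{LV1})
\begin{equation}\label{eq-Rnorm}
\|\R^{-1}\|_{B(V(\mu)\otimes V(\lambda))}=q^{-(\lambda,\mu)}.
\end{equation}
The formula $\psi_\lambda(u^V)=(\R^*)^{-1}|_{V\otimes V(\lambda)}$ defines a representation $\psi_\lambda$ on $V(\lambda)$. Up to conventions these are the finite dimensional representations studied in \cite{FL,LV1}.

\subsection{Beurling-Fourier algebras and the set $\Omega_w$}
A \emph{central weight} is a function $w:P^+\to(0,\infty)$ with $w(\kappa)\le w(\lambda)w(\mu)$ whenever $V(\kappa)\subseteq V(\lambda)\otimes V(\mu)$. We call it \emph{monotone} if $w(\mu')\le Cw(\mu)$ for $\mu'\le\mu$. The Banach algebra $A(K_q,w)$ is the completion of $\Pol$ in the norm
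$$\Big\|\sum_\mu(\omega_\mu\otimes id)(u^\mu)\Big\|=\sum_\mu w(\mu)\|\omega_\mu\|,\qquad\omega_\mu\in B(V(\mu))^*.$$
For a representation $\theta$ the function
$$w_\theta(\mu)=\|\theta(u^\mu)\|$$
is itself a central weight. By \cite[Proposition 3.5]{FL} the cb-norm of $\theta$ on $A(K_q,w)$ is
\begin{equation}\label{eq-cb}
\|\theta\|_{cb}=\sup_{\mu\in P^+}w_\theta(\mu)/w(\mu).
\end{equation}
The same formula gives the norm of a linear functional. In finite dimensions bounded and completely bounded extension are the same thing.

As in the classical theory \cite{LST}, the exponential growth of $w$ is recorded by
$$\Omega_w=\{\lambda\in\af:\ q^{-(\lambda,\nu)}\le w(\nu^+)\text{ for all }\nu\in P\}.$$

\begin{lem}\label{lem-body}
The function $\log w$ is Lipschitz, and $\Omega_w$ is a non-empty $W$-invariant compact convex set. Its support function $h_w(\nu)=\max_{\lambda\in\Omega_w}(\lambda,\nu)$ satisfies
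\begin{equation}\label{eq-body}
q^{-h_w(\mu)}\le w(\mu)\le\max_{\mu'\le\mu}w(\mu')\le q^{-h_w(\mu)}\exp(o(|\mu|)),\qquad\mu\in P^+.
\end{equation}
\end{lem}
\begin{proof}
Put $\ell(\nu)=\log_{1/q}w(\nu^+)$. The fusion rules of $K_q$ are those of $K$, so the PRV theorem \cite{Ku,Ma} gives $V((\nu+\kappa)^+)\subseteq V(\nu^+)\otimes V(\kappa^+)$. Thus $\ell$ is subadditive on the lattice $P$, and hence Lipschitz. By Fekete's lemma $h(\nu)=\lim_n\ell(n\nu)/n$ exists and is at most $\ell(\nu)$. It extends to a $W$-invariant sublinear function on $\af$, which is the support function of $\{\lambda:(\lambda,\cdot)\le h\}=\Omega_w$.

The functions $\nu\mapsto\ell(n\nu)/n$ on $\frac1nP$ are equi-Lipschitz, so they approach $h$ uniformly on bounded sets. This means that $\ell(\nu)=h(\nu)+o(|\nu|)$. Finally, a dominant $\mu'\le\mu$ lies in $\conv(W\mu)$, so $h(\mu')\le h(\mu)$ and $|\mu'|\le|\mu|$.
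\end{proof}

For $w(\mu)=\beta^{|\mu|}$, $\beta\ge1$, the set $\Omega_w$ is the ball of radius $\log_{1/q}\beta$. We write $\Omega_\theta$ and $h_\theta$ when $w=w_\theta$.

\section{Words in Cartan components}\label{sec-words}

Fix $\mu\in P^+$ and an orthonormal basis $(e_i)$ of $V(\mu)$ consisting of weight vectors. We call the indices \emph{letters}, and a letter is extremal if its weight is. The words $\bi=i_1\cdots i_n$ index an orthonormal basis $(e_\bi)$ of $V(\mu)^{\otimes n}$. A unit vector $\xi=\sum\xi_\bi e_\bi$ of the Cartan component $V(n\mu)$ defines a probability measure $\Prob_\xi(\bi)=|\xi_\bi|^2$ on words.

A position $k\in\{1,\dots,n-1\}$ is a \emph{break} of $\bi$ unless $i_k=i_{k+1}$ is extremal. Let $D(\bi)$ be the number of breaks.

\begin{lem}\label{lem-breaks}
We have $\Prob_\xi(D\ge m)\le C\exp(-\delta m)$, where $C$ and $\delta$ do not depend on $m$, $n$ or the unit vector $\xi\in V(n\mu)$.
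\end{lem}
\begin{proof}
Let $L$ be the operator on $V(\mu)$ which multiplies $V(\mu)_\nu$ by the height of $\mu-\nu$, and let $L_k$ be its copy on the $k$-th leg. On the legs $k,k+1$ consider
$$S=q^{(\mu,\mu)}\R^{-1}\Sigma,\qquad S(z)=q^{(\mu,\mu)}z^{L_k}\R^{-1}z^{-L_k}\Sigma.$$
By \eqref{eq-Rnorm} the intertwiner $S$ is a contraction. It fixes $\xi_\mu\otimes\xi_\mu$, hence all of $V(2\mu)$. Therefore $S\xi=\xi$, and so $S^*\xi=\xi$. By \eqref{eq-tri} the function $S(z)$ is a polynomial in $z$. It is contractive on the unit circle, hence on the disc. Thus $f(z)=\la S(z)\xi,\xi\ra$ satisfies $|f|\le1$ on the disc, $f(1)=1$ and
$$f'(1)=\la(L_kS-SL_{k+1})\xi,\xi\ra=\la(L_k-L_{k+1})\xi,\xi\ra.$$
Moreover $S(0)=T\Sigma$, where $T=q^{(\mu,\mu)-(\nu,\nu')}$ on $V(\mu)_\nu\otimes V(\mu)_{\nu'}$. Since $T$ is positive and commutes with $\Sigma$, \eqref{eq-gap} gives
$${\rm Re}\,f(0)\le\la T\xi,\xi\ra\le1-(1-q)\,\Prob_\xi(k\text{ is a break}).$$
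Harnack's inequality says that ${\rm Re}(1-f(s))\ge\frac{1-s}{1+s}{\rm Re}(1-f(0))$ for $0<s<1$. Dividing by $1-s$ and letting $s\to1$ we get
$$\tfrac12(1-q)\,\Prob_\xi(k\text{ is a break})\le\la(L_k-L_{k+1})\xi,\xi\ra.$$
The sum over $k$ telescopes, so the expectation of $D$ is at most $M=2\|L\|/(1-q)$.

Now condition on the event that the $m$-th break is at $k$, and on the first $k+1$ letters. Since $V(n\mu)\subseteq V(\mu)^{\otimes(k+1)}\otimes V((n-k-1)\mu)$, the remaining word again has a law of the form $\Prob_{\xi'}$. The conditional expectation of $D-m$ is therefore at most $M+1$. For an integer $M'\ge2M+2$, Markov's inequality gives $\Prob_\xi(D\ge m+M')\le\frac12\Prob_\xi(D\ge m)$, and we iterate.
\end{proof}

We also need to know that a long run is rarely interrupted. Fix an integer $N\ge1$. An \emph{island} is a word
$$\bj=i^{a_0}j_1i^{a_1}\cdots j_ki^{a_k},\qquad1\le k\le N,\quad a_0,\dots,a_k\in\z_+,$$
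where $i$ is extremal and $j_1,\dots,j_k\ne i$. Let $J(\bi)$ be the largest $d$ such that $\bi$ contains an island with $a_0=a_k=d$ as a consecutive subword, and let $J(\bi)=0$ if there is none.

\begin{lem}\label{lem-islands}
We have $\Prob_\xi(J\ge d)\le C\exp(-\delta d)$, where $C$ and $\delta$ do not depend on $d$, $n$ or the unit vector $\xi\in V(n\mu)$.
\end{lem}
\begin{proof}
Let $\Pi_n$ be the projection of $V(\mu)^{\otimes n}$ onto $V(n\mu)$. We first show that an island of length $n$ satisfies
\begin{equation}\label{eq-island}
g(a_0,\dots,a_k):=\|\Pi_ne_\bj\|^2\le C(q^{a_0}+q^{a_k}).
\end{equation}
We may fix $k,i,j_1,\dots,j_k$. Let $x\mu$ be the weight of $i$. Then $e_\bj$ has weight $nx\mu-\gamma$ with $\gamma$ fixed.

Lusztig's algebra automorphism $T_x$ of $\U$ preserves $\U^0$ and moves weights by $x$ (see \cite{VY}). Hence $\U=T_x(\U^-)\U^0T_x(\U^+)$, and the elements of $T_x(\U^+)$ of non-zero weight annihilate $e_i^{\otimes n}$. This has two consequences. First, for each $X\in\U$ the number $\la Xe_i^{\otimes n},e_i^{\otimes n}\ra$, $n\ge0$, is a Laurent polynomial in $q^n$. Second, the weight space $V(n\mu)_{nx\mu-\gamma}$ is spanned by the vectors $Ye_i^{\otimes n}$, where $Y$ runs over a finite subset of $\U$ independent of $n$. In particular its dimension is bounded.

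The Gram matrix of these vectors consists of Laurent polynomials in $q^n$. A maximal subfamily whose Gram determinant is not identically zero is therefore a basis for all large $n$. Expanding the iterated coproduct of $Y$ shows that $\la Ye_i^{\otimes n},e_\bj\ra$ is a Laurent polynomial in $q^{a_0},\dots,q^{a_k}$. Inverting the Gram matrix, we obtain for large $n$
$$g(a_0,\dots,a_k)=R(q^{a_0},\dots,q^{a_k})/Q(q^n),$$
where $R$ is a Laurent polynomial and $Q$ is a polynomial with $Q(0)=1$. As $0\le g\le1$, letting one $a_l$ at a time tend to infinity shows that $R$ is a polynomial.

Since $\Pi_{n+1}\le\Pi_n\otimes1$ and $\Pi_{n+1}\le1\otimes\Pi_n$, the function $g$ is non-increasing in $a_0$ and in $a_k$. For fixed $a_1,\dots,a_{k-1}$, the $m+1$ islands with $a_0+a_k=m$ give orthonormal vectors of the same weight. The sum of their values of $g$ is at most the dimension of the weight space. Hence $g(m,a_1,\dots,a_{k-1},m)\le C/(m+1)$. It follows that $R(0,z_1,\dots,z_{k-1},0)$ vanishes identically, which proves \eqref{eq-island}.

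If $J(\bi)\ge d\ge1$, then $\bi$ contains an island with $a_0=a_k=d$ and all other $a_l<d$. There are at most $Cd^{N-1}$ such islands $\bj$, each of length at most $Cd$. For an interval $I$ of the same length as $\bj$, the vector $\xi$ is fixed by $\Pi_{|I|}$ acting on the legs in $I$. Therefore
$$\Prob_\xi(\bi|_I=\bj)\le\|\Pi_{|I|}e_\bj\|^2\;\Prob_\xi(\bi|_I\text{ has the same weight as }\bj).$$
The weight of $\bj$ has norm less than $|I|\,|\mu|$, so the last event forces a break in $I$. Summing over $I$ and $\bj$, and using that $D$ has bounded expectation, we get $\Prob_\xi(J\ge d)\le Cd^Nq^d$.
\end{proof}

We now let $\mu=\sum_ln_l\varpi_l$ vary and embed $V(\mu)$ in $\bigotimes_lV(\varpi_l)^{\otimes n_l}$. A word consists of one block for each $l$, and we define $D$ and $J$ by adding over the blocks. Write $\bi\sim\bj$ if the two words differ in at most $N$ places.

\begin{prop}\label{prop-schur}
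There is a constant $C$ such that for all $\mu\in P^+$ and all unit vectors $\xi,\eta\in V(\mu)$,
$$\sum_{\bi\sim\bj}(1+D(\bi))^N|\xi_\bi||\eta_\bj|\le C.$$
\end{prop}
\begin{proof}
Put $\ell=1+D+J$. Applying the two lemmas to each block, conditionally on the other blocks, we get $\Prob_\xi(\ell\ge m)\le C\exp(-\delta m)$, and the same for $\eta$.

Suppose that $\bi\sim\bj$ and $\ell(\bi),\ell(\bj)\le m$. We claim that each place $k$ where the words differ is within distance $Nm$ of a break of $\bi$ or of an end of its block. Otherwise $\bi$ is constant and extremal on $[k-Nm,k+Nm]$. On each side of $k$, one of $N$ consecutive intervals of length $m$ contains no difference. Then $J(\bj)\ge m$, a contradiction.

So the graph $\sim$, restricted to $\{\ell\le m\}$, has degree at most $Cm^{2N}$, and the norm of its adjacency matrix obeys the same bound. The pairs with $\max\{\ell(\bi),\ell(\bj)\}=m$ therefore contribute at most
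$$Cm^{3N}\big(\Prob_\xi(\ell=m)^{1/2}+\Prob_\eta(\ell=m)^{1/2}\big)\le Cm^{3N}\exp(-\delta m/2),$$
which is summable.
\end{proof}

\section{A spectral radius formula}\label{sec-radius}

We can now locate the threshold for an arbitrary representation.

\begin{thm}\label{thm-radius}
For every representation $\theta:\Pol\to B(H)$ and every $\mu\in P^+$,
\begin{equation}\label{eq-radius}
q^{-h_\theta(\mu)}=\lim_{n\to\infty}\|\theta(u^{n\mu})\|^{1/n}=\max_{\nu,\nu'\in W\mu}\spr\,\theta(u_{\xi_\nu,\xi_{\nu'}}).
\end{equation}
Let $w$ be a central weight. If $\theta$ extends boundedly to $A(K_q,w)$, then $\Omega_\theta\subseteq\Omega_w$. If $\Omega_\theta$ lies in the interior of $\Omega_w$, then $\theta$ has a completely bounded extension.
\end{thm}
\begin{proof}
The first equality is \eqref{eq-body}. Call its value $R$, and call the maximum $r_0$. The $n$-th power of $u_{\xi_\nu,\xi_{\nu'}}$ is a coefficient of $u^{n\mu}$ between unit vectors, so $r_0\le R$.

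Let $r>r_0$. Choose $M\ge1$ such that $\|\theta(u_{e_i,e_j})^k\|\le Mr^k$ holds for all letters of $V(\mu)$ if $k=1$, and for all $k$ if $i,j$ are extremal. Let $0<\varepsilon<\frac12$. A word is determined by its breaks and one letter for each of the resulting pieces. Hence the number of words of length $n$ with $D\le\varepsilon n$ is at most $CA_\varepsilon^n$, where $A_\varepsilon\to1$ as $\varepsilon\to0$. If $\bi,\bj$ are two such words, cutting at the breaks of both gives
$$\|\theta(u_{e_\bi,e_\bj})\|=\Big\|\prod_k\theta(u_{e_{i_k},e_{j_k}})\Big\|\le M^{2\varepsilon n+1}r^n.$$

Let $\xi,\eta\in V(n\mu)$ be unit vectors, and let $\xi',\eta'$ be their components along these words. By Lemma \ref{lem-breaks} the vectors $\xi-\xi'$ and $\eta-\eta'$ have norm at most $C\exp(-\delta\varepsilon n)$. By \eqref{eq-body}, the norm of $\theta(u^V)$ for the full tensor power $V=V(\mu)^{\otimes n}$ is at most $R^n\exp(o(n))$. Since $\dim V(n\mu)$ grows polynomially,
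\begin{align*}
R^n\le\|\theta(u^{n\mu})\|&\le\dim V(n\mu)\,\sup_{\xi,\eta}\|\theta(u_{\xi,\eta})\|\\
&\le\exp(o(n))\big(A_\varepsilon^{2n}M^{2\varepsilon n}r^n+\exp(-\delta\varepsilon n)R^n\big).
\end{align*}
The last term can be absorbed into the left hand side. Thus $R\le A_\varepsilon^2M^{2\varepsilon}r$. Letting $\varepsilon\to0$ and then $r\to r_0$ proves \eqref{eq-radius}.

If $\theta$ is bounded on $A(K_q,w)$, then $\|\theta(u_{\xi_\nu,\xi_{\nu'}})^n\|\le Cw(n\mu)$, and \eqref{eq-radius} gives $h_\theta\le h_w$. If $\Omega_\theta$ lies in the interior of $\Omega_w$, then $h_\theta(\mu)\le h_w(\mu)-\delta|\mu|$, and \eqref{eq-cb} is finite by \eqref{eq-body}.
\end{proof}

\begin{rem}
The formula fails for $q=1$. Rotation by $\pi/4$ is a point of $SU(2)$ with growth rate $1$, although all four of its entries have modulus $1/\sqrt2$.
\end{rem}

\section{The irreducible representations of $A(K_q,w)$}\label{sec-irr}

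\subsection{Soibelman's representations and their vacuum functionals}
We write the fundamental matrix of $SU_q(2)$ as $\left[\begin{smallmatrix}a&-qc^*\\c&a^*\end{smallmatrix}\right]$. The formulas
$$\pi(a)\zeta_k=\sqrt{1-q^{2k}}\,\zeta_{k-1},\qquad\pi(c)\zeta_k=q^k\zeta_k$$
define a $*$-representation on $\ell^2(\z_+)$. Restriction to the subgroup $SU_{q_i}(2)$ attached to $\alpha_i$, where $q_i=q^{(\alpha_i,\alpha_i)/2}$, gives a $*$-representation $\pi_i$ of $\Pol$. For each $x\in W$ we fix a reduced expression $x=s_{i_1}\cdots s_{i_l}$ and put
$$\pi_x=\pi_{i_1}*\dots*\pi_{i_l},\qquad\zeta=\zeta_0^{\otimes l},\qquad\phi_{x,t}=\la(\pi_x*\chi_t)(\cdot)\zeta,\zeta\ra.$$
Put $c^\lambda_\xi=u_{\xi,\xi_\lambda}$ for $\xi\in V(\lambda)$. We use three classical facts; see \cite[Chapter 3]{KS} and \cite[Chapter 9]{Jo}.
\begin{enumerate}
\item[(S1)] The products $(c^\lambda_\xi)^*c^{\lambda'}_\eta$ span $\Pol$.
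\item[(S2)] The $*$-representation $\pi_x$ is irreducible.
\item[(S3)] For a weight vector $\xi$ we have $\pi_x(c^\lambda_\xi)=0$ unless $\wt\xi\ge x\lambda$.
\end{enumerate}
The roots $\gamma_k=s_{i_l}\cdots s_{i_{k+1}}\alpha_{i_k}$ are the positive roots which $x$ makes negative. We define the zonotope
$$\Xi_x=\Big\{-\sum_{k=1}^l\sigma_k\gamma_k:\ 0\le\sigma_k\le1\Big\}.$$
Its relative interior $\Xi_x^\circ$ is obtained by taking $0<\sigma_k<1$, and its support function is $h_x(\nu)=\sum_k\max\{0,-(\gamma_k,\nu)\}$.

Let $\tau_i=(id\otimes\la\,\cdot\,\zeta_0,\zeta_0\ra)(\pi_i(u^V))$ and $\tau_x=\tau_{i_1}\cdots\tau_{i_l}$. Then $\phi_{x,t}(u^V)=\tau_xt$. To describe $\tau_i$, consider the irreducible matrix $(u_{jk})_{j,k=0}^n$ of $SU_{q_i}(2)$, in a basis where $K_i={\rm diag}(q_i^{n-2j})$. The operator $\pi(u_{jk})$ shifts the basis $(\zeta_m)$ by $j+k-n$, so $\tau_i$ maps $V_\nu$ into $V_{s_i\nu}$. Up to phases the corner entries are $u_{n0}=c^n$ and $u_{0n}=(-q_ic^*)^n$. An extremal vector lies at one end of its $\alpha_i$-string, and hence
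\begin{equation}\label{eq-tau}
\|\tau_x\xi_\nu\|=q^{h_x(\nu)},\qquad\nu\in P.
\end{equation}

\begin{prop}\label{prop-vacuum}
The functional $\phi_{x,t}$ is bounded on $A(K_q,w)$ if and only if $\lambda(t)\in\Omega_w+\Xi_x$. If $\lambda(t)\in\Omega_w+\Xi^\circ_x$, then $\phi_{x,t}=\la\theta(\cdot)\zeta,\zeta\ra$ for a completely bounded representation $\theta$ of $A(K_q,w)$.
\end{prop}
\begin{proof}
If $\phi_{x,t}$ is bounded, then \eqref{eq-tau} gives $q^{h_x(\nu)-(\lambda(t),\nu)}\le Cw(\nu^+)$. Replacing $\nu$ by $n\nu$ and letting $n\to\infty$ we get $(\lambda(t),\nu)\le h_w(\nu)+h_x(\nu)$ for all $\nu$. This says that $\lambda(t)\in\Omega_w+\Xi_x$.

For the converse we use the representations $\pi_i^\sigma(u^V)=K_i^{-\sigma/2}\pi_i(u^V)K_i^{\sigma/2}$, $0\le\sigma\le1$. A similar twist is used on the dual side in \cite{KY}. The matrix $(u_{jk})$ and its conjugate $(q_i^{j-k}u_{jk}^*)$ are both unitary, so
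$$\|\pi_i^\sigma(u_{jk})\|\le\min\{q_i^{\sigma(j-k)},\,q_i^{(1-\sigma)(k-j)}\}\le1.$$
The compression of $\pi_i^\sigma(u^V)$ to $\zeta_0$ is $\tau_iK_i^\sigma$. It is antidiagonal on each string, hence a contraction. If $0<\sigma<1$, summing over the diagonals $j-k={\rm const}$ shows moreover that $\sup_V\|\pi_i^\sigma(u^V)\|<\infty$.

Let $\lambda(t)=\lambda'-\sum\sigma_k\gamma_k$ with $\lambda'\in\Omega_w$. Then
$$\tau_xt=(\tau_{i_1}K_{i_1}^{\sigma_1})\cdots(\tau_{i_l}K_{i_l}^{\sigma_l})\,t'$$
for some $t'\in T_\Comp$ with $\lambda(t')=\lambda'$. The norm of $t'$ on $V(\mu)$ is at most $w(\mu)$, so $\|\phi_{x,t}\|\le1$. If $0<\sigma_k<1$ for all $k$, we take $\theta=\pi_{i_1}^{\sigma_1}*\dots*\pi_{i_l}^{\sigma_l}*\chi_{t'}$.
\end{proof}

\subsection{Simple modules}
Let $\xi\in V(\lambda)_\kappa$ and let $f=u_{\xi',\eta'}$ have type $(\nu,\nu')$. In the identity
$$u_{\xi\otimes\xi',\,\Sigma\R(\eta'\otimes\xi_\lambda)}=u_{\R^*(\xi'\otimes\xi),\,\eta'\otimes\xi_\lambda}$$
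we expand both sides by \eqref{eq-tri}. This gives the first of the following well-known relations, and the second follows by taking adjoints:
\begin{equation}\label{eq-comm}
\begin{split}
c^\lambda_\xi f-q^{(\kappa,\nu)-(\lambda,\nu')}fc^\lambda_\xi&\in\sum_{\wt\eta<\kappa}\Pol\,c^\lambda_\eta,\\
(c^\lambda_\xi)^*f-q^{(\kappa,\nu)-(\lambda,\nu')}f(c^\lambda_\xi)^*&\in\sum_{\wt\eta<\kappa}(c^\lambda_\eta)^*\,\Pol.
\end{split}
\end{equation}
Unitarity of $u^\lambda$ gives, for an orthonormal basis $(e_j)$ of weight vectors,
\begin{equation}\label{eq-unit}
\sum_j(c^\lambda_{e_j})^*c^\lambda_{e_j}=1.
\end{equation}

Fix $x\in W$. For $\lambda\in P^+$ the vector $\tau_x\xi_\lambda$ has weight $x\lambda$, and it has norm one by \eqref{eq-tau}. Put $c_\lambda=c^\lambda_{\tau_x\xi_\lambda}$. Then $\la\pi_x(c_\lambda)\zeta,\zeta\ra=1$, so \eqref{eq-unit} implies
\begin{equation}\label{eq-fixed}
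\pi_x(c_\lambda)\zeta=\pi_x(c_\lambda^*)\zeta=\zeta,\qquad\pi_x(c^\lambda_\xi)\zeta=0\ \text{ if }\wt\xi\ne x\lambda.
\end{equation}
The product $c_\lambda c_{\lambda'}$ is a multiple of $c_{\lambda+\lambda'}$, and \eqref{eq-fixed} shows that the two are equal.

In the rest of this subsection $\B$ is a unital Banach algebra with a unital homomorphism $\Pol\to\B$ of dense range. We use the same symbols for elements of $\Pol$ and their images. Adjoints are always taken in $\Pol$.

\begin{lem}\label{lem-idem}
Suppose that $c^\rho_\xi=(c^\rho_\xi)^*=0$ in $\B$ whenever $\wt\xi<x\rho$, and that one of $c_\rho,c_\rho^*$ is not nilpotent in $\B$. Then $(c_\rho^*c_\rho)^n$ converges to an idempotent $p\ne0$, and
\begin{equation}\label{eq-kill}
c^\lambda_\xi p=0=p(c^\lambda_\xi)^*\quad\text{if }\wt\xi\ne x\lambda.
\end{equation}
The Banach algebra $p\B p$ is commutative. It is generated by the elements $c_\lambda p$ and their inverses $c_\lambda^*p$.
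\end{lem}
\begin{proof}
For $f$ of type $(\nu,\nu')$ put $\deg f=(x\rho,\nu)-(\rho,\nu')$. By \eqref{eq-comm} we have $zf=q^{\deg f}fz$ in $\B$ for $z=c_\rho$ and for $z=c_\rho^*$. Note that $\deg c_\lambda=0$, while $\deg(c^\lambda_\xi)^*=-\deg c^\lambda_\xi\ge1$ if $\wt\xi\ne x\lambda$.

Let $y=c_\rho^*c_\rho$. By \eqref{eq-unit}, $1-y$ is the sum of the $(c^\rho_{e_j})^*c^\rho_{e_j}$ with $\wt e_j\ne x\rho$. Moving $z^n$ past the first factor of each term, we find
$$\|z^n(1-y)\|\le Cq^n\|z^n\|\qquad\text{for }z\in\{c_\rho,c_\rho^*,y\}.$$
If $y$ were nilpotent, then $1-y$ would be invertible, and this estimate would make both $c_\rho$ and $c_\rho^*$ nilpotent. So $y^n\ne0$ for all $n$. The estimate for $z=y$ shows first that $\|y^n\|$ has a finite positive limit, and then that $(y^n)$ is Cauchy. Its limit $p$ is a non-zero idempotent.

Letting $n\to\infty$ in $y^nf=q^{2n\deg f}fy^n$ gives \eqref{eq-kill}, and shows that $p$ commutes with elements of degree zero. Multiplying \eqref{eq-unit} and the first line of \eqref{eq-comm} by $p$ on the right, we get $c_\lambda^*c_\lambda p=p$, and $c_\lambda fp=fc_\lambda p$ when $\deg f=0$. So the $c_\lambda p$ commute and have the inverses $c_\lambda^*p$. By (S1) and \eqref{eq-kill} these elements generate $p\B p$.
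\end{proof}

When $\phi_{x,t}$ defines a continuous functional on $\B$, we put
$$E_{x,t}=\B/\{b:\phi_{x,t}(\B b)=0\},\qquad I_{x,t}=\{b:\phi_{x,t}(\B b\B)=0\}.$$
Thus $E_{x,t}$ is a left $\B$-module with annihilator $I_{x,t}$.

\begin{prop}\label{prop-simple}
The modules $E_{x,t}$ are simple, their annihilators are pairwise distinct, and every simple $\B$-module is isomorphic to one of them.
\end{prop}
\begin{proof}
Let $\phi=\phi_{x,t}$ be continuous. By (S3) and \eqref{eq-fixed}, Lemma \ref{lem-idem} applies to $\B/I_{x,t}$, and we work in this quotient. By \eqref{eq-fixed} we have $\phi(pb)=\phi(bp)=\phi(b)$, $\phi(bc_\lambda)=t^\lambda\phi(b)$ and $\phi(bc_\lambda^*)=t^{-\lambda}\phi(b)$. Hence $\phi$ is multiplicative on the corner defined by $p$, which gives
\begin{equation}\label{eq-rankone}
\phi(apb)=\phi(a)\phi(b).
\end{equation}
If the class of $b$ in $E_{x,t}$ is non-zero, choose $a$ with $\phi(ab)=1$. By \eqref{eq-rankone} the class of $pab$ is that of $1$. So $E_{x,t}$ is simple. The ideal $I_{x,t}$ determines $x$, because $x\rho$ is the least weight of a vector $\xi$ with $c^\rho_\xi\notin I_{x,t}$. It then determines $p$, and also $t$, since $pbp=\phi(b)p$ by \eqref{eq-rankone}.

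Conversely, let $E$ be simple. Its annihilator is closed, so we may assume that $E$ is faithful. Then $\B$ is prime. By \eqref{eq-unit} there is a minimal weight $\kappa$ such that, for some $\xi\in V(\rho)_\kappa$, one of $c^\rho_\xi,(c^\rho_\xi)^*$ is non-zero in $\B$. Call this element $z$. By \eqref{eq-comm} it commutes up to a power of $q$ with every element of a given type. If $z^n=0\ne z^{n-1}$, then $z^{n-1}\B z=0$, which contradicts primeness. So $z$ is not nilpotent. Taking $f=z$ gives $z^2=q^{\pm((\kappa,\kappa)-(\rho,\rho))}z^2$, so $\kappa=x\rho$ for some $x\in W$ by \eqref{eq-gap}.

Lemma \ref{lem-idem} now applies. The space $pE$ is a faithful simple module over the commutative Banach algebra $p\B p$, so $p\B p=\Comp p$ by the Gelfand-Mazur theorem. Define a continuous functional $\phi$ by $pbp=\phi(b)p$. Then $\phi(c_\lambda)=t^\lambda$ for some $t\in T_\Comp$. By \eqref{eq-fixed} and \eqref{eq-kill}, $\phi$ and $\phi_{x,t}$ agree on the spanning set (S1). Finally, $b$ annihilates $pE$ if and only if $p\B bp=0$, that is, $\phi(\B b)=0$. Hence $E\cong E_{x,t}$.
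\end{proof}

For $x=e$ the module $E_{x,t}$ is the character $\chi_t$. In general it contains a copy of the vector space $\pi_x(\Pol)\zeta$, so it is infinite dimensional for $x\ne e$ by (S2). Taking $\B$ finite dimensional, we recover the known fact that the $\chi_t$ are the only finite dimensional simple modules of $\Pol$.

\begin{thm}\label{thm-spectrum}
Let $w$ be any central weight. The maps $(x,t)\mapsto E_{x,t}$ and $(x,t)\mapsto I_{x,t}$ are bijections from
$$\{(x,t)\in W\times T_\Comp:\ \lambda(t)\in\Omega_w+\Xi_x\}$$
onto the set of classes of algebraically irreducible representations of $A(K_q,w)$ and onto its set of primitive ideals, respectively. If $\lambda(t)\in\Omega_w+\Xi_x^\circ$, then $I_{x,t}$ is also the kernel of a completely bounded, topologically irreducible representation on a Hilbert space.
\end{thm}
\begin{proof}
The first assertion follows from Propositions \ref{prop-vacuum} and \ref{prop-simple} with $\B=A(K_q,w)$. For the second, take $\theta$ from Proposition \ref{prop-vacuum} and put
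$$H_1=\overline{\theta(\B)\zeta},\qquad H_0=\{\eta\in H_1:\la\theta(\B)\eta,\zeta\ra=0\}.$$
The representation on $H_1/H_0$ is completely bounded and has kernel $I_{x,t}$. By \eqref{eq-rankone} the idempotent $p$ acts on it by $[\eta]\mapsto\la\eta,\zeta\ra[\zeta]$. So every non-zero invariant subspace contains the cyclic vector $[\zeta]$.
\end{proof}

For the weights $\beta^{|\mu|}$ these spectra increase to all of $W\times T_\Comp$ as $\beta\to\infty$, in agreement with the homogeneous strata of \cite{LV2}. The point $(x,t)$ enters exactly at $\beta=q^{-{\rm dist}(\lambda(t),\Xi_x)}$.

\section{Finite dimensional representations}\label{sec-fd}

\subsection{The torus part of a representation}
Let $\varphi:\Pol\to M_N$ be a representation and let $\B=\varphi(\Pol)$. By the previous section $\varphi$ is triangular in some basis, with characters $\chi_t$ on the diagonal. We call these $t\in T_\Comp$ the \emph{eigenvalues} of $\varphi$.

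Put $z_\nu=u_{\xi_\nu,\xi_\nu}$. Then $z_\nu z_{\nu'}=z_{\nu+\nu'}$ whenever $\nu,\nu'$ lie in a common closed Weyl chamber, and each $\varphi(z_\nu)$ is invertible. So there is a unique group homomorphism
$$P\ni\nu\mapsto Z^\nu\in\B\qquad\text{with }Z^\lambda=\varphi(z_\lambda)\text{ for }\lambda\in P^+.$$
Its Jordan decomposition is $Z^\nu=\sum_tt^\nu U^\nu p_t$, where $U^\nu\in\B$ is unipotent and the $p_t\in\B$ are the joint spectral idempotents. We say that the eigenvalue $t$ is \emph{semisimple} if $U^\nu p_t=p_t$ for all $\nu$.

\begin{lem}\label{lem-structure}
The elements $U^\nu$ are central in $\B$. There is an ideal $\N$ of $\B$ with $\N^N=0$ and the following properties.
\begin{enumerate}
\item For weight vectors $\xi,\eta$ we have $\varphi(u_{\xi,\eta})\in\la\eta,\xi\ra Z^{\wt\xi}+\N$.
\item For each $x\in W$ there is $g_x\in1+\N$ with $\varphi(z_\nu)=g_xZ^\nu g_x^{-1}$ for all $\nu\in xP^+$.
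\end{enumerate}
\end{lem}
\begin{proof}
Let $\N$ be the image of the ideal $\{f\in\Pol:f|_{\U^0}=0\}$. Every $\chi_t$ vanishes on this ideal, so $\N$ is strictly triangular and $\N^N=0$. For sufficiently dominant $\lambda$, the element $u_{\xi,\eta}z_\lambda-\la\eta,\xi\ra z_{\lambda+\wt\xi}$ vanishes on $\U^0$. This proves (1).

Let $X=X^-X^0X^+$, where $X^-\in\U^-$ has weight $-\gamma$, $X^+\in\U^+$ has weight $\gamma'$, and $X^0$ is a monomial in the $K_i^{\pm1}$. For $\lambda\in P^+$ and $f\in\Pol$ the formulas for $\widehat\Delta$ give
$$(z_\lambda f)(X)=q^{(\lambda,\gamma')}z_\lambda(X^0)f(X),\qquad(fz_\lambda)(X)=q^{-(\lambda,\gamma)}z_\lambda(X^0)f(X).$$
A given $f$ vanishes on $X$ for all but finitely many $(\gamma,\gamma')$. Putting $\partial_kf=z_\lambda f-q^kfz_\lambda$, we conclude that $\partial_0\partial_1\cdots\partial_mf=0$ for large $m$. Hence $\Ad Z^\lambda$ is diagonalizable on $\B$, and its unipotent part $\Ad U^\lambda$ is trivial there. So every $U^\nu$ is central.

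If $\lambda=\rho$ and $f|_{\U^0}=0$, the factor $\partial_0$ can be omitted. So all eigenvalues of $\Ad Z^\rho$ on $\N$ have modulus less than one. For $\kappa\in\af$ let $P_\kappa=\sum_{\lambda(t)=\kappa}p_t$. On $P_\kappa\B P_\kappa$ all eigenvalues of $\Ad Z^\rho$ have modulus one, and therefore $P_\kappa\N P_\kappa=0$.

Choose $\nu_0\in xP^+$ such that $(\cdot,\nu_0)$ separates the finitely many $\kappa$ with $P_\kappa\ne0$. For these $\kappa$ let $P'_\kappa$ be the spectral idempotent of $\varphi(z_{\nu_0})$ for the circle of radius $q^{-(\kappa,\nu_0)}$. By (1) we have $P_\kappa'\in P_\kappa+\N$. So $g_x=\sum_\kappa P'_\kappa P_\kappa$ lies in $1+\N$, and $P_\kappa'g_x=g_xP_\kappa$. If $\nu\in xP^+$, then $z_\nu$ commutes with $z_{\nu_0}$. Hence $g_x^{-1}\varphi(z_\nu)g_x-Z^\nu$ is an element of $\N$ which commutes with all $P_\kappa$. It must be zero.
\end{proof}

\subsection{The order of growth}
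For $\mu\in P^+$ we define
$$G_\varphi(\mu)=\max\|Z^{\nu_1}b_1Z^{\nu_2}\cdots b_{N-1}Z^{\nu_N}\|,$$
where the $b_k$ run over the unit ball of $\B$, and the $\nu_k\in P$ satisfy $\nu_1^++\dots+\nu_N^+\le\mu$. This quantity involves only $N\times N$ matrices and no longer refers to the modules $V(\mu)$. It is easy to evaluate. Since $U^\nu$ is central, inserting $1=\sum_tp_t$ splits the product into terms
\begin{equation}\label{eq-chain}
t_1^{\nu_1}\cdots t_N^{\nu_N}\;U^{\nu_1+\dots+\nu_N}\,b,\qquad b=p_{t_1}b_1p_{t_2}\cdots b_{N-1}p_{t_N}.
\end{equation}
The next result extends the two-sided estimate \cite[Theorem 5.5]{FL} to all finite dimensional representations.

\begin{thm}\label{thm-order}
Uniformly in $\mu\in P^+$ we have
\begin{equation}\label{eq-order1}
\max_{\mu'\le\mu}\|\varphi(u^{\mu'})\|\asymp G_\varphi(\mu).
\end{equation}
Moreover, for every sufficiently large integer $m$,
\begin{equation}\label{eq-order2}
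\|\varphi(u^\mu)\|\asymp q^{m(\rho,\mu)}\,G_{\psi_{m\rho}*\varphi}(\mu).
\end{equation}
\end{thm}
\begin{proof}
We first prove $\|\varphi(u^\mu)\|\le CG_\varphi(\mu)$, using the words of Proposition \ref{prop-schur}. By Lemma \ref{lem-structure}(1), the product
$$\varphi(u_{e_\bi,e_\bj})=\prod_k\varphi(u_{e_{i_k},e_{j_k}})$$
has a factor in $\N$ at each place where $\bi$ and $\bj$ differ. So it vanishes unless $\bi\sim\bj$.

Let $\bi\sim\bj$. We cut the product at the breaks of $\bi$, at the ends of the blocks, and on both sides of each difference. This gives $n\le C(1+D(\bi))$ pieces. A piece of length at least two equals $\varphi(z_\nu)$, where $\nu$ is the weight of the corresponding segment of $\bi$. By Lemma \ref{lem-structure} every piece, including those of length one, has the form
$$(\epsilon+b)Z^\nu(1+b'),$$
with $\epsilon\in\{0,1\}$ and $b,b'$ in a fixed finite subset of $\N$.

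We multiply out. As $\N^N=0$, at most $(2n+1)^{N-1}$ terms survive. Each has the form $Z^{\nu_1}b_1\cdots b_{k-1}Z^{\nu_k}$ with $k\le N$, where $\nu_1,\dots,\nu_k$ are the weights of consecutive, possibly empty, segments which make up $\bi$. Each $\nu_l^+$ is at most the sum of the fundamental weights on its segment, so $\sum\nu_l^+\le\mu$. Therefore
$$\|\varphi(u_{e_\bi,e_\bj})\|\le C(1+D(\bi))^NG_\varphi(\mu).$$
Proposition \ref{prop-schur} now gives $\|\varphi(u_{\xi,\eta})\|\le CG_\varphi(\mu)$ for all unit vectors $\xi,\eta\in V(\mu)$. Thus $\varphi(u^\mu)$ is an $N\times N$ matrix of operators of norm at most $CG_\varphi(\mu)$. Since $G_\varphi$ is increasing, one half of \eqref{eq-order1} follows.

For the other half we show that, for any fixed $k$,
\begin{equation}\label{eq-lower}
\|b_0Z^{\nu_1}b_1\cdots Z^{\nu_k}b_k\|\le C\max_{\mu'\le\mu}w_\varphi(\mu')
\end{equation}
whenever the $b_l$ lie in the unit ball of $\B$ and $\sum\nu_l^+\le\mu$. Choose a module $V_0$ whose coefficient space is mapped onto $\B$. By Lemma \ref{lem-structure}(2) the product equals $\varphi(f_0z_{\nu_1}f_1\cdots z_{\nu_k}f_k)$, with the $f_l$ in a fixed bounded subset of that space. The argument of $\varphi$ is a bounded linear combination of a fixed number of coefficients, between unit vectors, of a module unitarily equivalent to
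$$V_0^{\otimes(k+1)}\otimes V(\nu_1^+)\otimes\dots\otimes V(\nu_k^+).$$
Each simple summand of this module occurs in $V_0^{\otimes(k+1)}\otimes V(\mu')$ for some $\mu'\le\mu$. As $w_\varphi$ is a central weight, \eqref{eq-lower} follows.

To prove \eqref{eq-order2} we claim that for fixed $\lambda\in P^+$,
\begin{equation}\label{eq-shift}
w_{\psi_\lambda*\varphi}(\mu)\asymp q^{-(\lambda,\mu)}w_\varphi(\mu).
\end{equation}
The upper bound follows from \eqref{eq-Rnorm}. Let $\omega$ be the normalized right quantum trace on $B(V(\lambda))$. It is a faithful state with diagonal density, and $id\otimes\omega$ preserves intertwiners. So $(id\otimes\omega)((\R^*\R)^{-1})$ is a scalar on $V(\mu)$. Evaluating at $\xi_\mu$ and keeping only the term of $\xi_\lambda$, we see that this scalar is at least $\delta q^{-2(\lambda,\mu)}$. Applying $id\otimes\omega\otimes id$ to
$$|(\psi_\lambda*\varphi)(u^\mu)|^2=\varphi(u^\mu)_{13}^*\,(\R^*\R)^{-1}_{12}\,\varphi(u^\mu)_{13}$$
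gives the lower bound in \eqref{eq-shift}.

Finally, $\log w_\varphi$ is Lipschitz and $(\rho,\gamma)\ge\delta|\gamma|$ for $\gamma\ge0$. So $q^{-m(\rho,\mu)}w_\varphi(\mu)$ is increasing in $\mu$ for large $m$. Now \eqref{eq-shift}, together with \eqref{eq-order1} for $\psi_{m\rho}*\varphi$, gives \eqref{eq-order2}.
\end{proof}

\subsection{The extension theorem}
We arrive at the main result.

\begin{thm}\label{thm-main}
Let $\varphi$ be a finite dimensional representation of $\Pol$ and let $w$ be a central weight.
\begin{enumerate}
\item The representation $\varphi$ extends to a (completely) bounded map on $A(K_q,w)$ if and only if the right hand side of \eqref{eq-order2} is $O(w(\mu))$. If $w$ is monotone, this is equivalent to $G_\varphi(\mu)=O(w(\mu))$.
\item If $\varphi$ extends, then $\lambda(t)\in\Omega_w$ for every eigenvalue $t$. The converse holds whenever the eigenvalues with $\lambda(t)\in\partial\Omega_w$ are semisimple.
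\item For $w(\mu)=\beta^{|\mu|}$, $\beta\ge1$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ extends;
\item $\sup_{\nu\in P}\beta^{-|\nu|}\|Z^\nu\|<\infty$;
\item every eigenvalue $t$ satisfies $q^{-|\lambda(t)|}\le\beta$, and is semisimple if equality holds.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
(1) This follows from \eqref{eq-cb} and Theorem \ref{thm-order}.

\smallskip
(2) Since $\varphi$ is triangular, \eqref{eq-radius} shows that $\Omega_\varphi$ is the convex hull of the orbits $W\lambda(t)$. Necessity follows from Theorem \ref{thm-radius}.

For the converse, consider a term \eqref{eq-chain} with $b\ne0$ and $\sum\nu_k^+\le\mu$. Replace $\nu_k$ and $\mu$ by $n\nu_k$ and $n\mu$, and estimate the term by \eqref{eq-lower} and \eqref{eq-body}. Both $U^\nu$ and its inverse grow polynomially, so letting $n\to\infty$ gives
\begin{equation}\label{eq-exponent}
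\sum_k(\lambda(t_k),\nu_k)\le h_\varphi(\mu).
\end{equation}
This argument works for every finite dimensional representation and any number of factors.

Let $I$ be the ideal of $\B$ generated by the $p_t$ with $\lambda(t)\in\partial\Omega_w$. The $U^\nu$ are central, so by assumption they act as the identity on $I$. If $b\in I$, then \eqref{eq-exponent} bounds the norm of \eqref{eq-chain} by $Cq^{-h_w(\mu)}\le Cw(\mu)$.

If $b\notin I$, we apply \eqref{eq-exponent} to the representation on $\B/I$ by left multiplication. All its eigenvalues lie over the interior of $\Omega_w$, so the sum in \eqref{eq-exponent} is at most $h_w(\mu)-\delta|\mu|$. This gain absorbs the polynomial growth of $U^{\nu_1+\dots+\nu_N}$. So the term is again at most $Cw(\mu)$. Hence $G_\varphi\le Cw$, and $\varphi$ extends by \eqref{eq-order1}.

\smallskip
(3) Lemma \ref{lem-structure}(2) shows that (a) implies (b), and (c) implies (a) by part (2). Assume (b), and let $R=\log_{1/q}\beta$ and $\lambda=\lambda(t)$. Then
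$$1\le\|U^\nu p_t\|\le Cq^{(\lambda,\nu)-R|\nu|},\qquad\nu\in P,$$
so $|\lambda|\le R$. Suppose that $|\lambda|=R$. Given $\kappa\in\af$, choose $\nu_n\in P$ at bounded distance from $n^2\lambda+n\kappa$. Then $R|\nu_n|-(\lambda,\nu_n)$ is bounded, and so is $U^{\nu_n}p_t$. The nilpotent logarithm $X(\nu)$ of $U^\nu p_t$ is a fixed polynomial in $U^\nu p_t$, and it extends to a linear function of $\nu\in\af$. Thus $n^2X(\lambda)+nX(\kappa)$ is bounded, so $X(\kappa)=0$. As $\kappa$ was arbitrary, $t$ is semisimple.
\end{proof}

For $\psi_\lambda$ the operator $Z^\nu$ acts on $V(\lambda)_\kappa$ by $q^{-(\nu,\kappa)}$. So $\psi_\lambda$ extends exactly when $\lambda\in\Omega_w$. For $w(\mu)=\beta^{|\mu|}$ this is the case treated in \cite{LV1}.

\begin{rem}
For a general weight the matrices $Z^\nu$ alone do not decide the problem, so the mixed products in $G_\varphi$ are needed. Let $K=SU(2)\times SU(2)$ and $P=\z^2$. Let $\varphi_0$ be given on the first factor by $a=d^{-1}={\rm diag}(q^{-1/2},q^{1/2})$, $b=e_{21}$, $c=0$, and on the second by the character with $a=2$. With $Y=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ put
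$$U^{(k,l)}=Y^{k+l}\otimes Y^{k-l},\qquad\varphi(u_{\xi,\eta})=\varphi_0(u_{\xi,\eta})\otimes U^{\wt\eta}.$$
The representation $\theta(u_{\xi,\eta})=\la\eta,\xi\ra Z^{\wt\eta}$ has the same matrices $Z^\nu$ as $\varphi$, and it extends for the monotone weight $w=w_\theta$. However,
$$w(2n,2n)\asymp n\,4^nq^{-n},\qquad\|Z^{(-n,n)}(e_{21}\otimes U^{(-1,0)})Z^{(n,n)}\|\asymp n^24^nq^{-n},$$
so $\varphi$ does not extend.
\end{rem}

\subsection{The case of $SU_q(2)$}
Here we allow $0<|q|<1$, as in \cite{FL}. A representation $\theta$ of ${\rm Pol}(SU_q(2))$ is a matrix $\theta(u)=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ of operators satisfying
\begin{gather*}
ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\\
ad-qbc=da-q^{-1}bc=1.
\end{gather*}

\begin{thm}
Let $0<|q|<1$ and $w_\beta(s)=\beta^{2s}$, $\beta\ge1$. Let $\beta_\theta$ be the largest of the spectral radii of $a,b,c,d$. Then $\theta$ is completely bounded on $A(SU_q(2),w_\beta)$ if $\beta>\beta_\theta$, and unbounded if $\beta<\beta_\theta$. If $\theta$ is finite dimensional, then $a$ is invertible, and $\theta$ extends if and only if $\sup_{n\in\z}\beta^{-|n|}\|a^n\|<\infty$.
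\end{thm}
\begin{proof}
The entries of $u$ have norm $\beta$ in $A(SU_q(2),w_\beta)$, so boundedness forces $\beta_\theta\le\beta$. For $q>0$ the other assertions are special cases of Theorems \ref{thm-radius} and \ref{thm-main}(3).

Let $q<0$. Choose anticommuting self-adjoint unitaries $l_0,l_1\in M_2$ and put $r_0=1$, $r_1=l_1l_0$. The operators $\theta(u_{jk})\otimes l_jr_k$ are
$$a\otimes l_0,\quad-b\otimes l_1,\quad c\otimes l_1,\quad d\otimes l_0.$$
They satisfy the relations for $-q$, so they define a representation $\theta'$ of ${\rm Pol}(SU_{-q}(2))$. Their powers have the same norms as those of $a,b,c,d$.

Since $r_1$ anticommutes with $l_0$ and $l_1$, we have
$$l_{j_1}r_{k_1}\cdots l_{j_n}r_{k_n}=\pm\,l_{j_1}\cdots l_{j_n}r_{k_1}\cdots r_{k_n},$$
with a sign depending only on $k_1,\dots,k_n$. Hence the $n$-th tensor power $\theta'(u^{\otimes n})$ is obtained from $\theta(u^{\otimes n})\otimes1$ by multiplying with block diagonal unitaries on both sides. By \eqref{eq-cb} and the fusion rules,
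$$\|\theta\|_{cb}=\sup_n\beta^{-n}\|\theta(u^{\otimes n})\|=\|\theta'\|_{cb}.$$
This reduces the theorem to the case $q>0$.
\end{proof}

\begin{rem}
Two boundary questions are not settled here. We give no criterion for an arbitrary infinite dimensional representation exactly at its threshold. No purely spectral one exists, since for $b=c=0$ and $\beta=1$ the question is whether $a$ and $a^{-1}$ are power bounded. Also, the list in Theorem \ref{thm-spectrum} is complete, but we have constructed Hilbert space realizations only over the dense subset $\Omega_w+\Xi_x^\circ$.
\end{rem}

\begin{thebibliography}{BGN}

\bibitem[BGN]{BGN} S. Bhattacharjee, O. Giselsson and S. Neshveyev, \emph{Cartan subproduct systems}, arXiv:2512.17690.

\bibitem[FL]{FL} U. Franz and H. H. Lee, \emph{Beurling-Fourier algebras of compact quantum groups: characters and finite dimensional representations}, arXiv:1807.02753.

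\bibitem[GW]{GW} C.-T. Gottstein and R. F. Werner, \emph{Ground states of the infinite $q$-deformed Heisenberg ferromagnet}, arXiv:cond-mat/9501123.

\bibitem[Irr]{SL2} \emph{Irreducible representations of $\mathcal O(SL_q(2,k))$}, preprint, arXiv:2612.29164.

\bibitem[Jo]{Jo} A. Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.

\bibitem[KN]{KN} T. Koma and B. Nachtergaele, \emph{The complete set of ground states of the ferromagnetic XXZ chains}, arXiv:cond-mat/9709208.

\bibitem[KS]{KS} L. I. Korogodski and Y. S. Soibelman, \emph{Algebras of functions on quantum groups. Part I}, Math. Surveys Monogr. 56, Amer. Math. Soc., 1998.

\bibitem[Ku]{Ku} S. Kumar, \emph{Proof of the Parthasarathy-Ranga Rao-Varadarajan conjecture}, Invent. Math. 93 (1988), 117--130.

\bibitem[KY]{KY} F. Khosravi and S.-G. Youn, \emph{Non-unitarizable representations of compact and discrete quantum groups}, arXiv:2608.27737.

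\bibitem[LS]{LS} H. H. Lee and E. Samei, \emph{Beurling-Fourier algebras, operator amenability and Arens regularity}, J. Funct. Anal. 262 (2012), 167--209.

\bibitem[LST]{LST} J. Ludwig, N. Spronk and L. Turowska, \emph{Beurling-Fourier algebras on compact groups: spectral theory}, J. Funct. Anal. 262 (2012), 463--499.

\bibitem[LV1]{LV1} H. Lee and C. Voigt, \emph{Beurling-Fourier algebras of $q$-deformations of compact semisimple Lie groups and complexification}, arXiv:2407.02132.

\bibitem[LV2]{LV2} H. Lee and C. Voigt, \emph{On the complexification of $q$-deformations of compact semisimple Lie groups}, arXiv:2610.23236.

\bibitem[Ma]{Ma} O. Mathieu, \emph{Construction d'un groupe de Kac-Moody et applications}, Compositio Math. 69 (1989), 37--60.

\bibitem[NT]{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

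\bibitem[VY]{VY} C. Voigt and R. Yuncken, \emph{Complex semisimple quantum groups and representation theory}, Lecture Notes in Math. 2264, Springer, 2020.

\end{thebibliography}

\end{document}
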